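# A short proof of nonlinear Rayleigh–Taylor instability for compressible viscous surface-internal waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang, Tice and Wang proved that two layers of compressible viscous fluid are nonlinearly unstable when the heavier fluid is on top and the interfacial surface tension is subcritical. We give a short, self-contained proof of their theorem. Using the Lax–Milgram lemma and one contraction, we construct a solution that tends to equilibrium as $t\to-\infty$ at the maximal linear rate. Its time translates are the required unstable solutions. No local well-posedness theory, compatibility conditions, nonlinear energy estimates or bootstrap argument are needed.

## 1. Introduction

### 1.1. The problem

Let $\mathrm T^2=(\mathbb R/2\pi L_1\mathbb Z)\times(\mathbb R/2\pi L_2\mathbb Z)$. Two fluids occupy the following subsets of $\mathrm T^2\times\mathbb R$:
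$$
\Omega_-(t)=\{-b<y_3<\eta_-(t,y')\},\qquad \Omega_+(t)=\{\eta_-(t,y')<y_3<\ell+\eta_+(t,y')\}.
$$
Their pressure laws $P_\pm$ are smooth, positive and strictly increasing. The viscosities $\mu_\pm>0$, $\mu'_\pm\ge0$, the surface tensions $\sigma_\pm\ge0$ and gravity $g>0$ are constants. We usually omit the subscripts $\pm$.

We write $v_*=(v_1,v_2,0)$ and $(\nabla v)_{ij}=\partial_jv_i$, and use $\nabla_*,\Delta_*$ for horizontal derivatives. On either free surface, $[\![f]\!]$ is the value above minus the value below. *The value above the top surface is taken to be zero.* Put
$$
\mathbb S[A]=\mu\big(A+A^T-\tfrac23(\operatorname{tr}A)I\big)+\mu'(\operatorname{tr}A)I,\qquad 
\mathbb T=\mathbb S[\nabla\tilde u]-(P(\tilde\rho)-p_{atm})I .
$$
The density $\tilde\rho$, velocity $\tilde u$ and surfaces $\eta$ satisfy
$$
\begin{aligned}
&\partial_t\tilde\rho+\operatorname{div}(\tilde\rho\tilde u)=0,\quad 
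\tilde\rho(\partial_t\tilde u+\tilde u\cdot\nabla\tilde u)=\operatorname{div}\mathbb T-g\tilde\rho e_3&&\text{in }\Omega_\pm(t),\\
&\partial_t\eta=\tilde u_3-\tilde u_*\cdot\nabla_*\eta,\quad [\![\mathbb T]\!]n+\sigma\mathcal Hn=0&&\text{on both free surfaces},\\
&[\![\tilde u]\!]=0\ \text{ on the interface},\quad \tilde u=0\ \text{ on the bottom}.
\end{aligned}\tag{1}
$$
Here $n$ is the upward unit normal and $\mathcal H=\nabla_*\cdot\big(\nabla_*\eta/\sqrt{1+|\nabla_*\eta|^2}\big)$.

Let $\Omega_\pm$ be the layers for $\eta=0$, and $\Omega=\Omega_+\cup\Omega_-$. Let $\Sigma_+=\{x_3=\ell\}$, $\Sigma_-=\{x_3=0\}$ and $\Sigma=\Sigma_+\cup\Sigma_-$. Derivatives and Sobolev norms on $\Omega$ are taken layer by layer.

Fix an equilibrium density $\bar\rho(x_3)>0$, smooth on each closed layer. Thus $\bar p=P(\bar\rho)-p_{atm}$ satisfies
$$
\bar p'=-g\bar\rho\ \text{ in }\Omega,\qquad [\![\bar p]\!]=0\ \text{ on }\Sigma. \tag{2}
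$$
Throughout we assume
$$
\bar\rho_+(0)>\bar\rho_-(0),\qquad \sigma_-<\sigma_c:=g\big(\bar\rho_+(0)-\bar\rho_-(0)\big)\max\{L_1^2,L_2^2\}. \tag{3}
$$

In [1], system (1) is pulled back to $\Omega$ by $\Theta(t,x)=x+\theta(t,x)e_3$. Here $\theta=E\eta$ is a sum of Poisson extensions of $\eta_\pm$ multiplied by smooth functions of $x_3$. We use only two evident properties of the fixed linear operator $E$. It is bounded $H^j(\Sigma)\to H^j(\Omega)$ for every $j$, and $E\eta$ equals $\eta_\pm$ on $\Sigma_\pm$ and $0$ on the bottom.

The unknown in [1] is $U=(q,u,\eta)$, where
$$
q=\tilde\rho\circ\Theta-\bar\rho-\bar\rho'\theta,\qquad u=\tilde u\circ\Theta. \tag{4}
$$
The perturbation system of [1] is exactly (1) in these variables, and we call $U$ a *solution* when it solves that system. With $\|\cdot\|_j$ the $H^j$ norm, the norm used in [1] is
$$
\begin{aligned}
|||U|||_{00}^2={}&\sum_{j=0}^{2N}\|\partial_t^ju\|_{4N-2j}^2+\|q\|_{4N}^2+\sum_{j=1}^{2N}\Big(\|\partial_t^jq\|_{4N-2j+1}^2+\|\partial_t^j\eta\|_{4N-2j+3/2}^2\Big)\\
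&+\sigma\|\nabla_*\eta\|_{4N}^2+\|\eta\|_{4N}^2+\|\eta\|_{4N+1/2}^2 .
\end{aligned}
$$
Finally, $\Lambda$ is the sharp linear growth rate of [1]. It is the supremum of the growth rates of the normal modes with frequencies $\xi\in L_1^{-1}\mathbb Z\times L_2^{-1}\mathbb Z$; see Section 3.

### 1.2. Results

**Theorem 1.** *Assume (3) and let $N\ge3$. There are $\theta_0,C>0$ with the following property. For every $0<\iota<\theta_0$ and every $0<\lambda\le\Lambda$, there is a solution $U^\iota$ on $[0,T^\iota]$, where $T^\iota=\lambda^{-1}\log(\theta_0/\iota)$, such that*
$$
|||U^\iota(0)|||_{00}\le C\iota,\qquad \|\eta^\iota_-(T^\iota)\|_{L^2}\ge\theta_0/2 .
$$

This contains the main theorem of [1], which has $\iota$ sufficiently small and a particular $\lambda\in(\Lambda/2,\Lambda]$. We deduce it from a stronger statement.

**Theorem 2.** *Assume (3) and let $k\ge2$ be an integer. There are $\varepsilon_0,C>0$ and a smooth function $\eta^\star$ on $\mathrm T^2$ with $\|\eta^\star\|_{L^2}=1$ such that the following holds. For $0<\varepsilon\le\varepsilon_0$ there is a classical solution $U$ on $-\infty<t\le0$. Its space-time derivatives of order at most $k$ are continuous on each closed layer and bounded by $C\varepsilon e^{\Lambda t}$, and*
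$$
\|\eta_-(t)-\varepsilon e^{\Lambda t}\eta^\star\|_{L^2}\le C\varepsilon^2e^{3\Lambda t/2}. \tag{5}
$$

*Proof of Theorem 1.* Take $k=4N+2$, so that $|||U(t)|||_{00}\le C'\varepsilon e^{\Lambda t}$. Fix $\varepsilon=\theta_0$ so small that (5) gives $\|\eta_-(0)\|_{L^2}\ge\theta_0/2$. The system is autonomous, so $U^\iota(t)=U(t-T^\iota)$ is a solution. It satisfies $\eta^\iota_-(T^\iota)=\eta_-(0)$ and
$$
|||U^\iota(0)|||_{00}\le C'\theta_0e^{-\Lambda T^\iota}\le C'\theta_0e^{-\lambda T^\iota}=C'\iota.\qquad\square
$$

### 1.3. Earlier work and what is new

Guo and Tice [4] proved linear instability for two compressible viscous layers between rigid walls. The nonlinear theorem is due to Jang, Tice and Wang [1]. Their proof follows the Guo–Strauss bootstrap [5] and needs:

- the local well-posedness theory of [2];
- a correction of the initial data, taken from [6], to meet nonlinear compatibility conditions;
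- growth estimates for the linear initial value problem;
- high-order nonlinear energy estimates that build on [3].

Later treatments in Lagrangian coordinates also use the bootstrap. See Jiang–Jiang–Zhan [7] for incompressible fluids and Jiang–Jiang–Jiang [8] for compressible layers in a non-periodic slab. For incompressible fluids with surface tension, Prüss and Simonett [9] use maximal $L^p$ regularity and Henry's instability theorem.

**What is new** is a proof that replaces all the listed ingredients by one linear estimate (Proposition 4) and one contraction. To my knowledge Theorem 2 is also new for this system. It gives $\lambda=\Lambda$ even for $\sigma_-=0$, where [1] leaves open whether $\Lambda$ is attained. The cases $\sigma_\pm=0$ and $\sigma_\pm>0$, including the mixed ones, are treated together.

Several underlying ideas are classical. Solving from $t=-\infty$ is the Lyapunov–Perron method; for inviscid fluids see Lin–Zeng [10] and Shatah–Zeng [11]. The variational description of $\Lambda$ comes from [4]. The Laplace transform in parabolic Sobolev spaces is used by Beale [12]. Eliminating the density in Lagrangian coordinates, and separating the tangential and normal stress conditions, are familiar from the work of Solonnikov and Tani [13] and appear in [8].

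No theorem from these papers is used. We need only textbook facts: the Piola identity, Korn's inequality, the basic theory of Sobolev spaces, Plancherel's theorem, the Lax–Milgram lemma and the contraction principle.

## 2. The equation for the displacement

We seek a flow map $X=x+\zeta(t,x)$, with $\zeta$ small. Call a function on $\Omega$ *admissible* if it has no jump on $\Sigma_-$ and vanishes on the bottom. We require $\zeta$ to be admissible. Put
$$
F=I+\nabla\zeta,\quad J=\det F,\quad \operatorname{cof}F=JF^{-T},\quad \nu=(\operatorname{cof}F)e_3=\partial_1X\times\partial_2X .
$$

Suppose $X(t,\cdot)$ maps $\Omega_\pm$ diffeomorphically onto domains $\Omega_\pm(t)$ bounded by graphs; we verify this in Section 6. Define
$$
\tilde\rho\circ X=\bar\rho/J,\qquad \tilde u\circ X=\zeta_t. \tag{6}
$$
Then the continuity equation, the kinematic conditions and the last line of (1) hold automatically. By the Piola identity, the remaining equations are
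$$
\bar\rho\zeta_{tt}=\operatorname{div}\Pi-g\bar\rho e_3\ \text{ in }\Omega,\qquad [\![\Pi]\!]e_3+\sigma\mathcal H\nu=0\ \text{ on }\Sigma, \tag{7}
$$
where
$$
\Pi=\big(\mathbb S[\nabla\zeta_tF^{-1}]-(P(\bar\rho/J)-p_{atm})I\big)\operatorname{cof}F,\qquad 
\mathcal H=\sum_{i,j\le2}\mathsf g^{ij}\,\partial_i\partial_j\zeta\cdot\frac{\nu}{|\nu|}.
$$
Here $(\mathsf g^{ij})$ is the inverse of $(\partial_iX\cdot\partial_jX)_{i,j\le2}$. These formulas define $\nu$ and $\mathcal H$ throughout $\Omega$.

Call $\Phi(x,p)$ a *quadratic remainder* if it is smooth for $x$ in each closed layer and $p$ near $0$, and $\Phi=O(|p|^2)$. Set
$$
c=\bar\rho P'(\bar\rho)\ge0,\qquad T\zeta=\mathbb S[\nabla\zeta_t]+c(\operatorname{div}\zeta)I,\qquad K\zeta=(\operatorname{div}\zeta)I-(\nabla\zeta)^T .
$$
To first order, $J=1+\operatorname{div}\zeta$ and $\operatorname{cof}F=I+K\zeta$. Hence
$$
\Pi=-\bar p\,(I+K\zeta)+T\zeta+G,
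$$
where $G$ is a quadratic remainder in $(\nabla\zeta,\nabla\zeta_t)$.

We have $\operatorname{div}K\zeta=0$, and $(K\zeta)e_3=(\operatorname{div}\zeta)e_3-\nabla\zeta_3$ contains only horizontal derivatives. By (2), the first equation of (7) therefore becomes
$$
L\zeta:=\bar\rho\zeta_{tt}-\operatorname{div}T\zeta+g\bar\rho\big(\nabla\zeta_3-(\operatorname{div}\zeta)e_3\big)=\operatorname{div}G,
$$
and $f:=[\![\Pi]\!]e_3$ equals $[\![T\zeta+G]\!]e_3$.

The boundary condition $f+\sigma\mathcal H\nu=0$ is equivalent to
$$
f-f_3\,\nu_*/\nu_3+\sigma\mathcal H\nu_3e_3=0,
$$
in which curvature enters only the third component. Define
$$
B=-(T\zeta+G)_{33}\,\nu_*/\nu_3,\qquad r=\mathcal H\nu_3-\Delta_*\zeta_3 .
$$
Since $\nu$ is continuous across $\Sigma_-$, system (7) is equivalent to
$$
\boxed{\;L\zeta=\operatorname{div}G\ \text{ in }\Omega,\qquad [\![(T\zeta+G)e_3+B]\!]+\sigma(\Delta_*\zeta_3+r)e_3=0\ \text{ on }\Sigma.\;} \tag{8}
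$$

We need only two facts about the nonlinearity $\mathcal N(\zeta)=(G,B,r)$. Both are immediate from the formulas.

- **(N1)** $G$ and $B$ are quadratic remainders in $(\nabla\zeta,\nabla\zeta_t)$.
- **(N2)** $r=\sum_{i,j\le2}R^{ij}(\nabla_*\zeta)\cdot\partial_i\partial_j\zeta$, where the $R^{ij}$ are smooth, vanish at $0$, and are the same in both layers. Only horizontal derivatives occur, so $r$ is admissible.

## 3. The fastest growing mode

Write $\|\cdot\|$ for the $L^2(\Omega)$ norm. For $\xi\in L_1^{-1}\mathbb Z\times L_2^{-1}\mathbb Z$, let $V_\xi$ be the space of admissible complex $H^1$ vector fields $v=\hat v(x_3)e^{i\xi\cdot x'}$. On $V_\xi$ define the Hermitian forms
$$
\begin{aligned}
m(v,\phi)&=\int_\Omega\bar\rho\,v\cdot\overline\phi,\qquad\qquad d(v,\phi)=\int_\Omega\mathbb S[\nabla v]:\nabla\overline\phi,\\
a_0(v,\phi)&=\int_\Omega c\operatorname{div}v\operatorname{div}\overline\phi-g\bar\rho\big(v_3\operatorname{div}\overline{\phi_*}+\overline{\phi_3}\operatorname{div}v_*\big),\\
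a(v,\phi)&=a_0(v,\phi)+|\xi|^2\int_\Sigma\sigma v_3\overline{\phi_3}.
\end{aligned}
$$
For $\operatorname{Re}z>0$ put
$$
Q_z=z^2m+zd+a .
$$
We abbreviate $Q_z(v,v)$ to $Q_z(v)$, and likewise for the other forms. Constants in $\lesssim$ never depend on $z$ or $\xi$.

**Weak formulation.** Regard $G,B,r$ in (8) as given, with horizontal frequency $\xi$, and replace $\partial_t$ by $z$. Note that $\int_\Omega\partial_3f=-\int_\Sigma[\![f]\!]$ whenever $f$ vanishes on the bottom. Integration by parts then gives the weak form of (8):
$$
Q_z(v,\phi)=\mathcal F(\phi)+\int_\Sigma\sigma r\overline{\phi_3}\quad(\phi\in V_\xi),\qquad 
\mathcal F(\phi)=-\int_\Omega\big(G:\nabla\overline\phi+\partial_3(B\cdot\overline\phi)\big). \tag{9}
$$

In each layer, a solution of (9) satisfies the first equation of (8) in distributions. This is a system of ordinary differential equations in $x_3$, in which the coefficient of $-\partial_3^2(zv)$ is
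$$
\operatorname{diag}\big(\mu,\ \mu,\ \tfrac43\mu+\mu'+c/z\big). \tag{10}
$$
Each diagonal entry has real part at least $\mu$. Thus $G\in H^j(\Omega)$, $j\ge1$, implies $v\in H^{j+1}(\Omega)$. Integrating back by parts recovers the boundary condition in (8).

**Two properties of the forms.** First,
$$
d(v)\gtrsim\|v\|_{H^1}^2\qquad(v\in V_\xi). \tag{11}
$$
To see this, let $D=\nabla v+\nabla v^T$ and let $e$ be a horizontal unit vector orthogonal to $\xi$. Then $e\cdot De=0$, so $|\operatorname{tr}D|^2\le2|D|^2$. It follows that
$$
\mathbb S[\nabla v]:\nabla\overline v\ge\tfrac\mu2\big(|D|^2-\tfrac13|\operatorname{tr}D|^2\big)\ge\tfrac\mu6|D|^2 .
$$
Now use Korn's inequality $\|v\|_{H^1}\lesssim\|D\|$, valid for $H^1$ fields on a box that vanish on one face.

Second, $P'(\bar\rho)\bar\rho'=-g\bar\rho$ gives
$$
\frac{P'(\bar\rho)}{\bar\rho}|\operatorname{div}(\bar\rho v)|^2=c|\operatorname{div}v|^2-2g\bar\rho\operatorname{Re}(\overline{v_3}\operatorname{div}v_*)-g\,\partial_3(\bar\rho|v_3|^2).
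$$
Integrating, we obtain
$$
a(v)=\int_\Omega\frac{P'(\bar\rho)}{\bar\rho}|\operatorname{div}(\bar\rho v)|^2+\int_\Sigma\big(\sigma|\xi|^2-g[\![\bar\rho]\!]\big)|v_3|^2. \tag{12}
$$
Since $[\![\bar\rho]\!]<0$ on $\Sigma_+$, only the integral over $\Sigma_-$ can be negative.

**The growth rate.** Define
$$
\Lambda=\sup\{\lambda>0:\ Q_\lambda(v)<0\text{ for some }\xi\text{ and some }v\in V_\xi\}. \tag{13}
$$

This is the number $\Lambda$ of [1]. That paper considers $\xi\ne0$ with $\sigma_-|\xi|^2<g(\bar\rho_+(0)-\bar\rho_-(0))$, and fields $\hat v=(-i\varphi\,\xi/|\xi|,\psi)$ with $\varphi,\psi$ real. Its functionals $J,E_1,E_0$ are $m(v),d(v),a(v)$ divided by $2|\mathrm T^2|$. Its rate $\lambda(|\xi|)$ is the positive root of
$$
\inf_{J=1}(E_0+\lambda E_1)=-\lambda^2,
$$
that is, the threshold below which $Q_\lambda$ is negative on some such field.

The other frequencies and fields do not change (13). At the other frequencies $a\ge0$, by (12) or, for $\xi=0$, by the definition of $a$. For $\xi\neq0$, every element of $V_\xi$ is $v^1+iv^2+v^\perp$, with $v^1,v^2$ of the above form and $v^\perp$ horizontal and orthogonal to $\xi$. The value of $Q_\lambda$ on it is $Q_\lambda(v^1)+Q_\lambda(v^2)+Q_\lambda(v^\perp)$, and $a(v^\perp)=0$.

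**Lemma 3.** *We have $0<\Lambda<\infty$, and $Q_\Lambda\ge0$ on every $V_\xi$. There is a real admissible field $w$, smooth on each closed layer, such that $e^{\Lambda t}w$ solves (8) with $(G,B,r)=0$ and $\|w_3\|_{L^2(\Sigma_-)}=1$.*

*Proof.* Choose $\xi$ with $|\xi|=1/\max\{L_1,L_2\}$. Let $\psi$ be smooth and supported in $(-\delta,\delta)$, with $0\le\psi\le1=\psi(0)$. The field with $\hat v=(i|\xi|^{-2}\xi\psi',\psi)$ is divergence free. For small $\delta$, (12) and (3) give
$$
a(v)=O(\delta)+|\mathrm T^2|\,|\xi|^2(\sigma_--\sigma_c)<0 .
$$
Hence $\Lambda>0$. By (11), there are $c_0,C>0$ such that
$$
Q_\lambda(v)\ge c_0\lambda^2\|v\|^2+c_0\lambda\|v\|_{H^1}^2-C\|v\|\,\|v\|_{H^1}. \tag{14}
$$
Hence $\Lambda<\infty$. Letting $\lambda\downarrow\Lambda$ gives $Q_\Lambda\ge0$.

Take $\lambda_n\to\Lambda$ and $v_n\in V_{\xi_n}$ with $\|v_n\|=1$ and $Q_{\lambda_n}(v_n)<0$. By (14), $v_n$ is bounded in $H^1$, so $|\xi_n|\le\|\nabla v_n\|$ is bounded. Along a subsequence, $\xi_n=\xi$ is constant and $v_n\to v$ weakly in $H^1$ and strongly in $L^2$. In particular $\|v\|=1$.

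The term containing $g$ in $a_0(v_n)$ converges. All other terms of $Q_\Lambda$ are nonnegative continuous forms, hence weakly lower semicontinuous. Thus $Q_\Lambda(v)\le0$, and $v$ minimizes the nonnegative form $Q_\Lambda$. Therefore $Q_\Lambda(v,\phi)=0$ for all $\phi\in V_\xi$.

By the discussion of (9), $v$ is smooth on each closed layer and $e^{\Lambda t}v$ solves the homogeneous problem. Since $a(v)=-\Lambda^2m(v)-\Lambda d(v)<0$, (12) shows that $v_3\not\equiv0$ on $\Sigma_-$. Take for $w$ a multiple of $\operatorname{Re}v$ or $\operatorname{Im}v$. $\square$

## 4. The linear problem on the whole time axis

For an even integer $s\ge0$ and $\beta>0$, let $Y^s_\beta$ be the space of functions on $\mathbb R\times\Omega$ with finite norm
$$
\|f\|_{Y^s_\beta}^2=\sum_{2j+|\alpha|\le s}\int_{\mathbb R}e^{-2\beta t}\|\partial_t^j\partial_x^\alpha f(t)\|^2\,dt .
$$
Let $Z^s_\beta$ be the Hilbert space of admissible $f$ with $f,\nabla f,f_t,\nabla f_t\in Y^s_\beta$. From now on,
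$$
\gamma=\tfrac32\Lambda .
$$

**Proposition 4.** *Let $s\ge2$ be even. There is a bounded linear operator*
$$
\mathcal S:Y^s_\gamma\times Y^s_\gamma\times Z^{s-2}_\gamma\to Z^s_\gamma
$$
*between the spaces of real functions such that $\zeta=\mathcal S(G,B,r)$ solves (8) with the given data $G,B,r$.*

*Proof.* Multiply by $e^{-\gamma t}$, take the Fourier transform in $t$, and expand in Fourier series in $x'$. This replaces $\partial_t$ by $z=\gamma+i\tau$ and gives problem (9) for each $(z,\xi)$. We keep the letters $G,B,r$ for the transformed data. For $f$ of frequency $\xi$, put
$$
\omega=(|z|+|\xi|^2)^{1/2}\ge\sqrt\gamma,\qquad |f|_j=\sum_{i=0}^j\omega^{j-i}\|\partial_3^if\| .
$$
In particular $|f|_1^2\simeq|z|\|f\|^2+\|\nabla f\|^2\gtrsim\|f\|_{H^1}^2$.

By Plancherel's theorem, the squared $Y^s_\gamma$ norm of a function is equivalent to $\sum_\xi\int|f|_s^2\,d\tau$, where $f$ is its transform. Here the terms with odd $i$ are controlled by their neighbours through the interpolation inequality $\omega\|\partial_3h\|\lesssim\omega^2\|h\|+\|\partial_3^2h\|$.

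It therefore suffices to show that (9) has a unique solution $v\in V_\xi$, and that
$$
|zv|_{s+1}\lesssim|G|_s+|B|_s+\omega^{s-2}\|zr\|_{H^1}. \tag{15}
$$
Indeed, the left side controls $v,\nabla v,zv,z\nabla v$ in $|\cdot|_s$, and the last term is at most a constant times $|zr|_{s-2}+|z\nabla r|_{s-2}$. The solution operator of (9) is continuous in $z$, so $v$ is measurable in $\tau$. Inverting the transform and taking the real part then defines $\mathcal S$.

*Step 1: coercivity.* Lemma 3 gives $a\ge-\Lambda^2m-\Lambda d$. Since $|z|\ge\gamma=\frac32\Lambda$,
$$
\begin{aligned}
\operatorname{Re}\big(\overline z\,Q_z(v)\big)&=\gamma|z|^2m(v)+|z|^2d(v)+\gamma a(v)\\
&\ge\gamma(|z|^2-\Lambda^2)m(v)+(|z|^2-\gamma\Lambda)d(v)\ \ge\ \tfrac13|z|^2d(v).
\end{aligned}
$$
By (11) and the Lax–Milgram lemma, (9) is uniquely solvable. Also $|Q_z(v)|\gtrsim|z|\|v\|_{H^1}^2$ for all $v\in V_\xi$. We improve this to
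$$
|Q_z(v)|\gtrsim|z|\,|v|_1^2\qquad(v\in V_\xi). \tag{16}
$$
If $|\xi|^2>|z|$, then $|z|\|v\|^2\le\|\nabla v\|^2$ and (16) follows. If $|\xi|^2\le|z|$, the trace theorem gives $|a(v)|\lesssim|z|\|v\|_{H^1}^2$. Then
$$
|z|^2m(v)\le|Q_z(v)|+|z|d(v)+|a(v)|\lesssim|Q_z(v)|,
$$
which again gives (16).

*Step 2: the basic estimate.* We claim that the solution of (9) satisfies
$$
|zv|_1\lesssim M:=\|G\|+\omega^{-1}|B|_1+\omega^{-2}\|zr\|_{H^1}. \tag{17}
$$
By Cauchy–Schwarz,
$$
|\mathcal F(\phi)|\le\|G\|\|\nabla\phi\|+\|\partial_3B\|\|\phi\|+\|B\|\|\partial_3\phi\|\lesssim M|\phi|_1 .
$$

Suppose $|\xi|^2\le|z|$. Then $\omega^2\le2|z|$, so
$$
\Big|\int_\Sigma\sigma r\overline{\phi_3}\Big|\lesssim\|r\|_{H^1}\|\phi\|_{H^1}\lesssim M|\phi|_1 .
$$
Taking $\phi=v$ in (9) and using (16) gives (17).

Suppose $|\xi|^2>|z|$. Since $r$ is admissible, $v^0=|\xi|^{-2}re_3$ belongs to $V_\xi$. Since $\omega\simeq|\xi|$, it satisfies $|zv^0|_1\lesssim M$. The surface term of $a(v^0,\phi)$ is exactly $\int_\Sigma\sigma r\overline{\phi_3}$. Subtracting $v^0$ thus removes the curvature remainder:
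$$
Q_z(v-v^0,\phi)=\mathcal F(\phi)-(z^2m+zd+a_0)(v^0,\phi).
$$
The right side is bounded by a constant times $(M+|zv^0|_1)|\phi|_1\lesssim M|\phi|_1$. Taking $\phi=v-v^0$ and using (16) gives (17).

*Step 3: vertical derivatives.* The inverse of the matrix (10) and each of its $x_3$-derivatives are bounded uniformly on $\operatorname{Re}z=\gamma$. The differential equation therefore has the form
$$
\partial_3^2(zv)=\omega A_1\partial_3(zv)+\omega^2A_2\,zv+A_3\operatorname{div}G .
$$
The matrices $A_i$ and each of their $x_3$-derivatives are bounded uniformly in $(z,\xi)$. Differentiating $j-1$ times gives, for $1\le j\le s$,
$$
|zv|_{j+1}=\omega|zv|_j+\|\partial_3^{j+1}(zv)\|\lesssim\omega|zv|_j+|G|_j .
$$
By induction, $|zv|_{s+1}\lesssim\omega^s|zv|_1+|G|_s$. Together with (17), this proves (15). $\square$

## 5. The contraction

The embedding $H^1(\mathbb R;H^2(\Omega_\pm))\subset C_b(\mathbb R\times\overline{\Omega_\pm})$ gives, for each fixed $\beta>0$,
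$$
|\partial_t^j\partial_x^\alpha f(t,x)|\lesssim e^{\beta t}\|f\|_{Y^s_\beta}\qquad(2j+|\alpha|\le s-4), \tag{18}
$$
and these derivatives are continuous on each closed layer. The next lemma says that a quadratic remainder doubles the rate of decay as $t\to-\infty$.

**Lemma 5.** *Let $s\ge8$ be even and let $\Phi$ be a quadratic remainder. If $f,h\in Y^s_\beta$ are real, have sufficiently small norm, and vanish for $t\ge1$, then*
$$
\|\Phi(x,f)-\Phi(x,h)\|_{Y^s_{2\beta}}\lesssim\big(\|f\|_{Y^s_\beta}+\|h\|_{Y^s_\beta}\big)\|f-h\|_{Y^s_\beta}.
$$

*Proof.* By (18), $f$ and $h$ are uniformly small. By Taylor's formula, the difference is a finite sum of terms $\Phi_1(x,f,h)\,p\,(f_i-h_i)$, where $\Phi_1$ is smooth and $p$ is a component of $f$ or $h$.

Apply a derivative of order at most $s$, counting $\partial_t$ twice. Each resulting term is a bounded function times one derivative of $f-h$ and one or more derivatives of $f$ or $h$. The orders, which may be zero, sum to at most $s$.

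Estimate a factor of highest order in $e^{\beta t}L^2$. Every other factor has order at most $s/2\le s-4$ and is bounded by (18). One of them supplies the second factor $e^{\beta t}$. Any further ones are bounded because $t\le1$. $\square$

Let $k$ be as in Theorem 2, and fix
$$
s=2k+8,\qquad \beta=\gamma/2=\tfrac34\Lambda .
$$
By (N1), Lemma 5 applies to $G$ and $B$. By (N2), the functions $r,\nabla r,r_t,\nabla r_t$ are quadratic remainders in $\partial_x^\alpha\zeta$ and $\partial_x^\alpha\zeta_t$, $|\alpha|\le3$. These arguments lie in $Y^{s-2}_\beta$ when $\zeta\in Z^s_\beta$, so the lemma applies with $s-2$ in place of $s$. Moreover $r$ is admissible.

Proposition 4 now shows that, for small real $\zeta,\tilde\zeta\in Z^s_\beta$ vanishing for $t\ge1$,
$$
\|\mathcal S\mathcal N(\zeta)-\mathcal S\mathcal N(\tilde\zeta)\|_{Z^s_\gamma}\lesssim\big(\|\zeta\|_{Z^s_\beta}+\|\tilde\zeta\|_{Z^s_\beta}\big)\|\zeta-\tilde\zeta\|_{Z^s_\beta}. \tag{19}
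$$

Choose a smooth function $\chi(t)$ equal to $1$ for $t\le\frac12$ and to $0$ for $t\ge1$. Since $\beta<\gamma$, multiplication by $\chi$ is bounded $Z^s_\gamma\to Z^s_\beta$. Since $\beta<\Lambda$, the number $C_0=\|\chi e^{\Lambda t}w\|_{Z^s_\beta}$ is finite. Consider the map
$$
\zeta\longmapsto\chi\big(\varepsilon e^{\Lambda t}w+\mathcal S\mathcal N(\zeta)\big)
$$
on the closed set of real $\zeta\in Z^s_\beta$ that vanish for $t\ge1$ and have norm at most $2C_0\varepsilon$.

By (19) and $\mathcal N(0)=0$, the image has norm at most $C_0\varepsilon+C\varepsilon^2$, and the Lipschitz constant is at most $C\varepsilon$. For small $\varepsilon$ the map is thus a contraction of this set into itself. Its fixed point satisfies
$$
\zeta=\varepsilon e^{\Lambda t}w+\mathcal S\mathcal N(\zeta)\quad(t\le\tfrac12),\qquad \|\mathcal S\mathcal N(\zeta)\|_{Z^s_\gamma}\lesssim\varepsilon^2 .
$$
By Lemma 3 and Proposition 4, $\zeta$ solves the nonlinear system (8) for $t\le0$. By (18),
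$$
\big|\partial_{t,x}^\alpha(\zeta-\varepsilon e^{\Lambda t}w)\big|\lesssim\varepsilon^2e^{3\Lambda t/2}\qquad(t\le0,\ |\alpha|\le k+2), \tag{20}
$$
where $|\alpha|$ is now the ordinary order of a space-time derivative.

## 6. Proof of Theorem 2

It remains to change coordinates. Let $t\le0$ and let $\varepsilon$ be small. Write $f=O_j$ if the space-time derivatives of $f$ of order at most $j$ are continuous on each closed layer and bounded by $C\varepsilon e^{\Lambda t}$. By the chain rule, this property is preserved under time-dependent changes of the space variable whose derivatives of orders $1,\dots,j$ are continuous and bounded. By (20), $\zeta=O_{k+2}$.

*The surfaces are graphs.* The map $x\mapsto x+\zeta_*(t,x)$ is $C^1$-close to the identity. It maps each horizontal plane bijectively onto itself, by the contraction principle. By the inverse function theorem, its inverse $\Xi$ has bounded space-time derivatives of orders $1,\dots,k+2$ on each layer. Moreover,
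$$
X\circ\Xi=x+(\zeta_3\circ\Xi)e_3,
$$
and the third component is strictly increasing in $x_3$. Hence $X$ maps $\Omega_\pm$ diffeomorphically onto the domains $\Omega_\pm(t)$ determined by
$$
\eta_\pm=(\zeta_3\circ\Xi)|_{\Sigma_\pm}=O_{k+2}.
$$
By Section 2, formula (6) defines a classical solution of (1).

*The interface.* Since $\Xi-x=-\zeta_*\circ\Xi$, we have
$$
|\zeta_3\circ\Xi-\zeta_3|\le\|\nabla\zeta\|_{L^\infty}\|\zeta\|_{L^\infty}\lesssim\varepsilon^2e^{2\Lambda t}.
$$
Together with (20), this proves (5) with $\eta^\star=w_3|_{\Sigma_-}$.

*The flattened unknowns.* The operator $E$ commutes with $\partial_t$. Its boundedness and the embedding $H^{j+2}\subset C^j$ give $\theta=E\eta=O_k$. Thus $\Theta=x+\theta e_3$ is also a diffeomorphism of $\Omega_\pm$ onto $\Omega_\pm(t)$.

The map $\Psi=X^{-1}\circ\Theta$ preserves each layer and has bounded derivatives of orders $1,\dots,k$. From $X\circ\Psi=\Theta$ we get
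$$
\Psi-x=\theta e_3-\zeta\circ\Psi=O_k .
$$
Finally, (4) and (6) give
$$
u=\zeta_t\circ\Psi=O_k,\qquad 
q=\big(\bar\rho(J^{-1}-1)\big)\circ\Psi+(\bar\rho\circ\Psi-\bar\rho)-\bar\rho'\theta=O_k .
$$
This proves Theorem 2, and with it Theorem 1. $\square$
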